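\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\Om}{\Omega}
\newcommand{\Hs}{\mathcal{H}_s}
\newcommand{\E}{\mathcal{E}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Generic well-posedness in micromagnetics]{Generic well-posedness of the spin-diffusion model for micromagnetics in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Landau--Lifshitz--Gilbert (LLG) equation, coupled to stationary spin diffusion, in a Lipschitz multilayer whose Gilbert damping is a time-independent function $\alpha(x)$. For constant damping, smooth solutions of LLG can blow up and weak solutions can be nonunique. We prove that nonuniqueness is exceptional in the sense of Baire. For a residual set of pairs of a damping profile in $L^1$ and an initial state in $H^1$, there is exactly one global weak solution. It is continuous in $H^1$, satisfies the energy equality, and depends continuously on the data. If the magnetization starts at rest, then the initial state can be prescribed and only the damping has to be generic. No smallness, symmetry or smoothness of the initial state is assumed, and the classical LLG equation is included. As a consequence, the whole family of solutions of the time-dependent spin-diffusion system converges strongly to its stationary-spin limit on every bounded time interval. The damping profiles behind these results are Lagrange multipliers for a pointwise bound on the angular velocity.

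\smallskip
\noindent 2020 \emph{Mathematics Subject Classification.} 35Q60, 35A02, 35D30, 35B30, 82D40.
\end{abstract}

\maketitle

\section{Introduction and physical motivations}

A magnetic memory cell rests in equilibrium until a current pulse sets its magnetization in motion. A model of this process should determine the outcome. For the Landau--Lifshitz--Gilbert equation in three dimensions, this is known while the solution remains smooth. However, smooth solutions can break down, and the weak solutions which exist for all times need not be unique.

These pathologies were found for constant Gilbert damping. The damping is a material parameter, and in a device it varies in space. It is strongly enhanced by rare-earth impurities \cite{Wolt} and near interfaces \cite{SwAt}. One may therefore ask whether the evolution is determined for a \emph{typical} damping profile. We show that it is, in the sense of Baire category among integrable profiles.

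\subsection{The spin-diffusion model with inhomogeneous damping}
Let $\Om'\subset\RR^3$ be the multilayer and $\Om\subset\Om'$ its magnetic part. With the exchange constant normalized to one, the magnetization $m:\Om\times\RR_+\to\Stwo$ solves
\begin{equation}\label{eq:LLG}
\partial_t m=-m\times(\Delta m+\pi[m])+\alpha(x)\,m\times\partial_t m,
\qquad \partial_n m|_{\partial\Om}=0,\qquad m(0)=m^*.
\end{equation}
The lower-order field is
\begin{equation}\label{eq:pi}
\pi[m]:=\mu_0h_{\rm d}[m]-\nabla\phi_{\rm an}(m)+j_0\Hs[m]+f .
\end{equation}
Here $f$ is the applied field and $\phi_{\rm an}$ is the anisotropy density. Of the demagnetizing field $h_{\rm d}$ we use only that it is a bounded linear operator on $L^2(\Om)$. The spin accumulation $s=\Hs[m]\in H^1(\Om')$ is defined, at each time, by
\begin{equation}\label{eq:spin}
a_m(s,\varphi)=\ell_m(\varphi)\qquad\text{for all }\varphi\in H^1(\Om'),
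\end{equation}
where $m$ is extended by zero, $j_e$ is the electric current, and
\begin{align*}
a_m(s,\varphi)&:=\int_{\Om'}D_0\big(\nabla s:\nabla\varphi-\beta\beta'(m\cdot\partial_is)(m\cdot\partial_i\varphi)\big)+(\gamma_1s+\gamma_2\,s\times m)\cdot\varphi,\\
\ell_m(\varphi)&:=\frac\beta2\int_\Om m\cdot(j_e\cdot\nabla)\varphi-\frac\beta2\int_{\partial\Om\cap\partial\Om'}(j_e\cdot n)\,m\cdot\varphi .
\end{align*}
Following \cite{DJPS}, we call \eqref{eq:LLG}--\eqref{eq:spin} the SLLG equation. It is the limit $\eps\to0$ of the SDLLG system of \textsc{Zhang}, \textsc{Levy}, and \textsc{Fert} \cite{ZLF} and \textsc{Garc\'ia-Cervera} and \textsc{Wang} \cite{GW}. In that system, $\Hs[m]$ is replaced by the solution of
\begin{equation}\label{eq:SD}
\eps\langle\partial_ts,\varphi\rangle_{\Om'}+a_m(s,\varphi)=\ell_m(\varphi)\quad\text{for all }\varphi\in H^1(\Om'),\qquad s(0)=s^*.
\end{equation}
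For $j_0=0$, \eqref{eq:LLG} is the classical LLG equation.

\subsection{Contributions of the present work: uniqueness for all times}
\textsc{Di Fratta}, \textsc{J\"ungel}, \textsc{Praetorius}, and \textsc{Slastikov} \cite{DJPS} obtained SLLG as a weak limit of SDLLG along subsequences. They also proved that weak solutions of SLLG are unique on the lifespan of a smooth solution. We prove uniqueness \emph{for all times and without assuming that a strong solution exists}, for generic $(\alpha,m^*)$. When $m^*$ is an equilibrium, as it is before a writing pulse, only $\alpha$ has to be generic. The equilibrium may be singular, and the pulse may be arbitrarily strong.

The main task is to find, near any given profile, a damping for which all weak solutions stay close to one another. A relative energy estimate shows that this happens if there is an approximate solution $u$ with bounded speed and with $|\nabla u|^2\le M\alpha$. But $\alpha$ cannot react to the motion. It has to be in place from the beginning, and it changes the motion that it is meant to control. We resolve this circularity by a fixed point argument in a finite spin system. The additional damping is, in part, the Lagrange multiplier of a constraint
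\[
\|\omega(x,\cdot)\|_H^2\le L\quad\text{for a.e. }x,\qquad \omega:=u\times\partial_tu,
\]
where $H$ is a weighted $H^1$ space in time. Its total mass is $O(L^{-1/2})$.

The multipliers are bounded only in $L^1$. As the spin system is refined, they might split into small inclusions that store energy and change the limit equation. The central observation is that this cannot happen. Wherever the multiplier is positive, $\omega$ has the largest admissible norm, so it has at least the norm of the weak limit. Combined with the balance of angular momentum, this forces strong convergence.

\subsection{State of the art}
Global weak solutions of LLG, and an example of nonuniqueness, are due to \textsc{Alouges} and \textsc{Soyeur} \cite{AS}. See \cite{Coron,GGM} for nonuniqueness in the harmonic map heat flow, and \cite{GW,Abert} for existence for SDLLG. Strong solutions exist for short times or small data \cite{CF,FT}, and they can blow up \cite{DW}. Partially regular weak solutions were constructed in \cite{Melcher,Wang}. Weak-strong uniqueness was proved in \cite{DS2,DIP,DJPS}, and our stability estimate is a variant of the relative energy method used there.

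Generic uniqueness goes back to \textsc{Orlicz} \cite{Orlicz}. The closest result in micromagnetics is that of \textsc{Dumas} and \textsc{Sueur} \cite{DS1}. Using a scheme of Saint-Raymond, they proved generic uniqueness for Maxwell--Landau--Lifshitz systems \emph{without} exchange interaction. For related results in fluid mechanics, see \cite{Galeati} on the planar Euler equations and the conditional results of \cite{Lindberg} on the Navier--Stokes equations. Our category argument is of this standard type. The difficulty is the density statement that it requires. To our knowledge, no such statement was available for three-dimensional LLG with exchange.

The idea of slowing a flow where its energy concentrates appears in \textsc{Park}'s conformal heat flow on surfaces \cite{Park1,Park2}. There the coefficient evolves with the map, whereas here it is independent of time. The passage to the limit in our constraint uses a time regularization familiar from parabolic variational inequalities \cite{Lions}.

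\subsection{Outline}
The results are stated in section~\ref{sec:main}. Section~\ref{sec:stab} contains the stability estimate, and section~\ref{sec:finite} introduces the finite spin system. The damping is constructed in section~\ref{sec:damping}. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\subsection{Notation}
A dot denotes $\partial_t$, and repeated indices are summed. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(\Om)$, and $\Delta$ for the Neumann Laplacian, with domain $D(\Delta)$. We set $\Om_T:=\Om\times(0,T)$, $m\times\nabla m:=(m\times\partial_im)_i$, and
\[
E(m):=\tfrac12\|\nabla m\|^2,\qquad
\|w\|_T:=\sup_{0\le t\le T}\|w(t)\|_{H^1(\Om)}+\|\dot w\|_{L^2(\Om_T)}.
\]
A sequence converges \emph{boundedly} if it is bounded in $L^\infty$ and converges in measure. Multiplication by such a sequence preserves strong convergence in $L^p$ for $p<\infty$. Convergence of traces will follow from $\|g\|^2_{L^2(\partial\Om)}\le C\|g\|\,\|g\|_{H^1}$. A set is \emph{residual} if it contains a countable intersection of dense open sets.

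\section{Statement of main results}\label{sec:main}

The following hypothesis is in force throughout.
\begin{itemize}
\item[(H)] The sets $\Om\subset\Om'\subset\RR^3$ are bounded, open and Lipschitz. The coefficient $D_0\in L^\infty(\Om')$ has a positive lower bound. Moreover, $\gamma_1>0$, $\gamma_2,j_0,\mu_0\ge0$, $0<\beta,\beta'<1$, $\phi_{\rm an}\in C^2(\RR^3)$, and $j_e\in C^1(\RR;C(\overline{\Om'}))$.
\end{itemize}
Fix any $\amin>0$. The damping profiles and the applied fields range over
\[
\mathcal A:=\{\alpha\in L^1(\Om):\alpha\ge\amin\text{ a.e.}\},\qquad
\mathcal F:=L^2_{\rm loc}([0,\infty);L^2(\Om)).
\]
The data $(\alpha,m^*,f)$ form the complete metric space $\mathcal X:=\mathcal A\times H^1(\Om,\Stwo)\times\mathcal F$. We use the notion of weak solution of \cite{AS,DJPS}, written for variable damping.

\begin{definition}\label{def:weak}
A weak solution with data $(\alpha,m^*,f)\in\mathcal X$ is a locally bounded map $m:[0,\infty)\to H^1(\Om,\Stwo)$, continuous in $L^2$, such that for every $T>0$:
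\begin{itemize}
\item[\rm(i)] $\sqrt\alpha\,\dot m\in L^2(\Om_T)$ and $m(0)=m^*$;
\item[\rm(ii)] for all $\varphi\in L^2(0,T;H^1)\cap L^\infty(\Om_T)$,
\begin{equation}\label{eq:weak}
\int_{\Om_T}\big(\alpha\,m\times\dot m-\dot m-m\times\pi[m]\big)\cdot\varphi+(m\times\nabla m):\nabla\varphi=0;
\end{equation}
\item[\rm(iii)] the energy defect is nonnegative:
\begin{equation}\label{eq:energy}
\mathcal D[m](T):=E(m(0))-E(m(T))+\int_{\Om_T}\big(\pi[m]\cdot\dot m-\alpha|\dot m|^2\big)\ge0 .
\end{equation}
\end{itemize}
\end{definition}

Weak solutions exist for all data in $\mathcal X$ (Lemma~\ref{lem:exist}).

\begin{definition}\label{def:wp}
SLLG is \emph{well posed} at $(\alpha,m^*,f)\in\mathcal X$ if the following hold:
\begin{itemize}
\item[\rm(i)] there is exactly one weak solution $m$ with these data;
\item[\rm(ii)] $m\in C([0,\infty);H^1)$, and $\mathcal D[m](T)=0$ for every $T>0$;
\item[\rm(iii)] if $m_k$ are weak solutions whose data converge to $(\alpha,m^*,f)$ in $\mathcal X$, then $\|m_k-m\|_T\to0$ for every $T>0$.
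\end{itemize}
\end{definition}

We say that $m^*\in H^1(\Om,\Stwo)$ has \emph{finite torque} if, for some $g\in L^2(\Om)$,
\begin{equation}\label{eq:rest}
\langle m^*\times\nabla m^*,\nabla\varphi\rangle=\langle m^*\times g,\varphi\rangle\qquad\text{for all }\varphi\in H^1(\Om).
\end{equation}
This holds, for instance, if $m^*\in H^2$ and $\partial_nm^*=0$. We say that $m^*$ is \emph{at rest} if \eqref{eq:rest} holds with $g=\pi[m^*]|_{t=0}$. This means that $m^*$ is a weak equilibrium for the initial values of the field and the current.

\begin{theorem}\label{thm:1}
Assume {\rm(H)}.
\begin{itemize}
\item[\rm(a)] Let $f\in C^1(\RR;L^2(\Om))$. Then SLLG is well posed for a residual set of pairs $(\alpha,m^*)\in\mathcal A\times H^1(\Om,\Stwo)$.
\item[\rm(b)] Let $f\in C^1(\RR;L^2(\Om))$, and let $m^*\in H^1(\Om,\Stwo)$ be any state at rest. Then SLLG is well posed for a residual set of $\alpha\in\mathcal A$.
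\item[\rm(c)] Let $m^*$ be any state of finite torque. Then SLLG is well posed for a residual set of pairs $(\alpha,f)\in\mathcal A\times\mathcal F$.
\end{itemize}
\end{theorem}

\begin{remark}
By the Kuratowski--Ulam theorem, (a) implies that for every $\alpha$ in a residual subset of $\mathcal A$, the equation is well posed for a residual set of initial states. Part (b) applies to all weakly harmonic maps with natural boundary conditions when $\pi=0$. These include the initial states from which nonuniqueness is obtained in \cite{AS}.
\end{remark}

\begin{remark}\label{rem:scope}
The theorem makes no claim about a prescribed profile, such as a constant one. The $L^1$ topology is essential to the proof, and a generic element of $\mathcal A$ is unbounded. We also do not treat a prescribed state that is not at rest together with a prescribed field. Finally, generic solutions need not be continuous in space. They can carry Bloch points, but their topological charges do not move (Remark~\ref{rem:charge}).
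\end{remark}

Our second result concerns the limit of long times. A weak solution of SDLLG is a pair $(m_\eps,s_\eps)$ such that $m_\eps$ satisfies Definition~\ref{def:weak} with $s_\eps$ in place of $\Hs[m_\eps]$, and $s_\eps\in L^2(0,T;H^1(\Om'))\cap H^1(0,T;H^1(\Om')^*)$ solves \eqref{eq:SD} with $m=m_\eps$ for every $T$.

\begin{theorem}\label{thm:2}
Assume {\rm(H)}, let SLLG be well posed at $(\alpha,m^*,f)$, and let $m$ be its solution. Let $s^*\in L^2(\Om')$, and let $(m_\eps,s_\eps)$ be any weak solutions of SDLLG with these data. Then, for every $T>0$ and without passing to a subsequence,
\[
\|m_\eps-m\|_T+\|s_\eps-\Hs[m]\|_{L^2(0,T;H^1(\Om'))}\to0\qquad\text{as }\eps\to0 .
\]
\end{theorem}

\section{Stability of weak solutions}\label{sec:stab}

\subsection{The lower-order field}
For $m\in H^1(\Om)$ with $|m|\le1$, we set
\[
P[m]:=(\pi[m],\,\Hs[m],\,\nabla\Hs[m])|_\Om .
\]

\begin{lemma}\label{lem:P}
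On $[0,T]$, we have $\|P[m]\|\le C+\|f(t)\|$ and
\begin{equation}\label{eq:Plip}
\|P[m']-P[m]\|\le C\big\|(1+|P[m]|)\,|m'-m|\big\|+C\|m'-m\|_{L^2(\partial\Om)} .
\end{equation}
Suppose in addition that $f\in C^1(\RR;L^2)$. If $z\in H^1(0,T;H^1)$, $|z|\le1$, and $\dot z\in L^\infty(\Om_T)$, then
\begin{equation}\label{eq:Pdot}
\|\partial_tP[z]\|\le C(1+\|\dot z(t)\|_{L^\infty})\qquad\text{for a.e. }t.
\end{equation}
If such maps $z_n$ are bounded in $H^1(0,T;H^1)$, and $z_n\to z$, $\dot z_n\to\dot z$ boundedly, then $P[z_n]\to P[z]$ in $H^1(0,T;L^2)$.
\end{lemma}

\begin{proof}
Only the spin accumulation needs an argument. Since $\beta\beta'<1$ and $(s\times m)\cdot s=0$, the forms $a_m$ are uniformly bounded and coercive. The functionals $\ell_m$ are uniformly bounded. Thus $s=\Hs[m]$ is well defined and bounded in $H^1(\Om')$. With $s'=\Hs[m']$, we have
\begin{equation}\label{eq:sdiff}
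a_{m'}(s'-s,\varphi)=(\ell_{m'}-\ell_m)(\varphi)-(a_{m'}-a_m)(s,\varphi).
\end{equation}
Hence $\|s'-s\|_{H^1(\Om')}$ is bounded by the right-hand side of \eqref{eq:Plip}.

The same identity, applied to two times, shows that $s=\Hs[z]$ is Lipschitz in time with values in $H^1(\Om')$. It satisfies
\[
a_z(\dot s,\varphi)=\dot\ell_z(\varphi)-\dot a_z(s,\varphi),
\]
where the dots on the right act on the coefficients. This gives \eqref{eq:Pdot}. In the last assertion, $z_n$ and $\dot z_n$ also converge boundedly on $\partial\Om\times(0,T)$. By \eqref{eq:sdiff}, $s_n\to s$ in $L^2(0,T;H^1(\Om'))$. The right-hand sides of the differentiated equations then converge in $L^2(0,T;H^1(\Om')^*)$. Subtracting as in \eqref{eq:sdiff} gives $\dot s_n\to\dot s$ in $L^2(0,T;H^1(\Om'))$.
\end{proof}

\subsection{A relative energy estimate}
Set $\lambda_m:=|\nabla m|^2-m\cdot\pi[m]$. The choice $\varphi=m\times\psi$ in \eqref{eq:weak} gives
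\begin{equation}\label{eq:extr}
\int_{\Om_T}\big(\alpha\dot m+m\times\dot m-\pi[m]-\lambda_mm\big)\cdot\psi+\nabla m:\nabla\psi=0
\end{equation}
for all $\psi\in L^2(0,T;H^1)\cap L^\infty(\Om_T)$.

We call $u$ a \emph{comparison path} if $u\in H^1(0,T;H^1)$, $|u|=1$, and $\dot u\in L^\infty(\Om_T)$. To measure how well $u$ solves the equation, we use approximations $z\in C^1([0,T];D(\Delta))$ of $u$ and $\lambda\in L^\infty(\Om_T)$ of $\lambda_u$. For $\alpha\in\mathcal A$ and $M>0$, put
\begin{gather}
\varrho:=\alpha\dot u+u\times\dot u-\pi[u]-\Delta z-\lambda u,\qquad
W:=1+|\nabla u|^2+|P[u]|^2+\lambda^2/\alpha,\notag\\
\Theta_M(\alpha;u,z,\lambda):=\|z-u\|_{H^1(0,T;H^1)}^2+\int_{\Om_T}\Big(\frac{|\varrho|^2}\alpha+|\lambda-\lambda_u|+(W-M\alpha)_+\Big).\label{eq:Theta}
\end{gather}
Since $\dot u$ and $\lambda$ are bounded and $\varrho-\alpha\dot u\in L^2(\Om_T)$, the function $\Theta_M$ is continuous in $\alpha\in\mathcal A$.

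\begin{lemma}\label{lem:stab}
Let $u$ be a comparison path with $|\dot u|\le M$, and let $\Theta_M$ be computed with the field $f$. Let $m$ be any weak solution with damping $\alpha$ and field $\tilde f$. Then $w:=m-u$ satisfies
\[
\|w\|_T^2+\int_{\Om_T}\alpha|\dot w|^2\le C\Big(\Theta_M+\|\nabla w(0)\|^2+\int_\Om\alpha|w(0)|^2+\|\tilde f-f\|_{L^2(\Om_T)}^2\Big).
\]
The constant $C$ depends only on $M$, $T$, $\amin$, and the quantities in {\rm(H)}.
\end{lemma}

\begin{proof}
Write $\pi_m$ and $\pi_u$ for the fields \eqref{eq:pi} of $m$ and $u$, formed with $\tilde f$ and $f$ respectively. Consider
\[
I:=E(m)-E(u)+\langle\Delta z,w\rangle=\tfrac12\|\nabla w\|^2+\langle\nabla(u-z),\nabla w\rangle .
\]
By \eqref{eq:energy} and the product rule,
\[
I(t)-I(0)\le\int_{\Om_t}(\pi_m-\alpha\dot m)\cdot\dot m-\nabla m:\nabla\dot u+\Delta z\cdot\dot w+\nabla(\dot u-\dot z):\nabla w .
\]
We rewrite the second term by \eqref{eq:extr} with $\psi=\dot u$, and the third by the definition of $\varrho$. The constraints $|m|=|u|=1$ give $m\cdot\dot u=w\cdot\dot u$ and $u\cdot\dot w=-w\cdot(\dot w+\dot u)$. Also, $(m\times\dot m)\cdot\dot u=-(m\times\dot m)\cdot\dot w$. Therefore
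\begin{multline}\label{eq:rel}
I(t)-I(0)+\int_{\Om_t}\alpha|\dot w|^2\le\int_{\Om_t}(\pi_m-\pi_u-w\times\dot u+\lambda w-\varrho)\cdot\dot w\\
-\int_{\Om_t}(\lambda_m-\lambda)\,w\cdot\dot u+\int_{\Om_t}\nabla(\dot u-\dot z):\nabla w .
\end{multline}
We apply Young's inequality with weight $\alpha$ to the first integral on the right. For the second, we use $|w|\le2$, $|\dot u|\le M$, and
\[
\lambda_m-\lambda_u=|\nabla w|^2+2\nabla u:\nabla w-m\cdot(\pi_m-\pi_u)-w\cdot\pi_u .
\]
By \eqref{eq:Plip}, the right-hand side of \eqref{eq:rel} is then at most
\[
\frac12\int_{\Om_t}\alpha|\dot w|^2+C\int_{\Om_t}\big(|\nabla w|^2+W|w|^2\big)+C\Theta_M+C\|\tilde f-f\|^2_{L^2(\Om_T)} .
\]
Now $W|w|^2\le M\alpha|w|^2+4(W-M\alpha)_+$. Since $\alpha$ does not depend on time,
\[
\int_\Om\alpha|w(t)|^2\le2\int_\Om\alpha|w(0)|^2+2T\int_{\Om_t}\alpha|\dot w|^2 .
\]
Finally, $|I-\frac12\|\nabla w\|^2|\le\frac14\|\nabla w\|^2+C\Theta_M$. Gronwall's lemma for $\|\nabla w(t)\|^2+\int_{\Om_t}\alpha|\dot w|^2$ gives the claim.
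\end{proof}

\section{A finite spin system}\label{sec:finite}

\subsection{Approximation of the exchange energy}
Let $\delta:=1/n$. The operators below depend on $n$, which we suppress. The Neumann resolvent $R:=(1-\delta\Delta)^{-1}$ has a nonnegative symmetric kernel, and $R1=1$. It is a contraction on every $L^p(\Om)$, and it tends strongly to the identity for $p<\infty$. For bounded $g$ and $k$, set
\begin{gather*}
\Delta_\delta g:=\Delta Rg=\frac{Rg-g}{\delta},\qquad \E(g):=-\langle\Delta_\delta g,g\rangle,\\
\Gamma(g,k)(x):=\frac1{2\delta}\int_\Om R(x,x')\,(g(x')-g(x))\cdot(k(x')-k(x))\,dx' ,
\end{gather*}
and $\Gamma(g):=\Gamma(g,g)$. At each point, $\sqrt\Gamma$ is a Hilbert seminorm. Moreover,
\begin{equation}\label{eq:Gamma}
\int_\Om\Gamma(g,k)=-\langle\Delta_\delta g,k\rangle,\qquad u\cdot\Delta_\delta u=-\Gamma(u)\quad\text{if }|u|=1 .
\end{equation}

\begin{lemma}\label{lem:Gamma}
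We have $\E(g)=\|\nabla Rg\|^2+\delta^{-1}\|g-Rg\|^2$. If $k\in H^1\cap L^\infty$, then $Rk\to k$ in $H^1$ and $\Gamma(k)\to|\nabla k|^2$ in $L^1$. If, in addition, $g_n\to g$ and $b_n\to b$ boundedly and $\sup_n\E(g_n)<\infty$, then $Rg_n\rightharpoonup g$ in $H^1$ and
\[
\int_\Om b_n\Gamma(g_n,k)\to\int_\Om b\,\nabla g:\nabla k .
\]
The same holds on $\Om_T$, with $L^2(0,T;H^1)$ in place of $H^1$ and $\int_0^T\E$ in place of $\E$.
\end{lemma}

\begin{proof}
For $z=Rg$, we have weakly $(1-\delta\Delta)|z|^2=|g|^2-|g-z|^2-2\delta|\nabla z|^2$. Also, $2\delta\Gamma(g)=|g-z|^2+R|g|^2-|z|^2$. Hence
\begin{equation}\label{eq:Gformula}
\Gamma(g)=R|\nabla Rg|^2+\frac1{2\delta}(1+R)|g-Rg|^2 .
\end{equation}
Integration gives the formula for $\E$. The function $Rk$ minimizes $\|\nabla z\|^2+\delta^{-1}\|z-k\|^2$, so $\E(k)\le\|\nabla k\|^2$. By weak lower semicontinuity, $Rk\to k$ in $H^1$ and $\delta^{-1}\|k-Rk\|^2\to0$. The remaining assertions follow from \eqref{eq:Gformula} and its polarization, because $Rb_n\to b$ boundedly. On $\Om_T$, the convergences of $Rk$ follow by dominated convergence, and the rest is unchanged.
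\end{proof}

\subsection{The spin system}
Fix $m^*\in H^1(\Om,\Stwo)$. Choose a finite partition of $\Om$ into measurable cells, with averaging operator $\Pi$, and a cellwise constant map $m_n^*:\Om\to\Stwo$, such that
\begin{equation}\label{eq:cells}
\|g-\Pi g\|\le\delta^2\|g\|_{H^1}\quad\text{for all }g\in H^1(\Om),\qquad\|m_n^*-m^*\|_{L^\infty}\le\delta^2 .
\end{equation}
The first property can be achieved by Rellich's theorem, and it persists when the partition is refined to achieve the second. The contractions $\Pi$ tend strongly to the identity in $L^1$ and $L^2$. We also have $\E(m_n^*-m^*)\to0$, and so $\E(m_n^*)\to\|\nabla m^*\|^2$.

Given cellwise constant functions $\alpha\ge\amin$ and $r$, we seek a cellwise constant $u(t):\Om\to\Stwo$ with $u(0)=m_n^*$ and
\begin{equation}\label{eq:ODE}
\begin{gathered}
\alpha\dot u+u\times\dot u=\Pi\Delta_\delta u+p+\lambda u,\\
z:=Ru,\qquad p:=\Pi\pi[z]-r,\qquad\lambda:=\Pi\Gamma(u)-u\cdot p .
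\end{gathered}
\end{equation}
By \eqref{eq:Gamma}, the right-hand side is orthogonal to $u$. So \eqref{eq:ODE} is an ordinary differential equation on a product of spheres, and it has a unique global solution. We write
\[
v:=\dot u,\qquad\omega:=u\times v,\qquad e:=\delta^{-1}(z-\Pi z).
\]
Then $\Pi\Delta_\delta u=\Delta z-e$, and the cross product of $u$ with \eqref{eq:ODE} reads
\begin{equation}\label{eq:angular}
\alpha\omega-v=u\times(\Pi\Delta_\delta u+p).
\end{equation}
Since $\Delta z$ is parallel to $z-u$, we have $u\times\Delta z=z\times\Delta z$. Thus, for all $\varphi\in H^1\cap L^\infty$,
\begin{equation}\label{eq:dweak}
\int_\Om\big(\alpha\omega-v-u\times(p-e)\big)\cdot\varphi+(z\times\nabla z):\nabla\varphi=0 .
\end{equation}

\begin{lemma}\label{lem:exist}
For all data in $\mathcal X$, there is a weak solution.
\end{lemma}

\begin{proof}
Let $u_n$ solve \eqref{eq:ODE} with $\alpha_n=\Pi\alpha$ and $r=0$. Then
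\[
\tfrac12\E(u_n(t))+\int_{\Om_t}\alpha_n|v_n|^2=\tfrac12\E(m_n^*)+\int_{\Om_t}p_n\cdot v_n .
\]
By Lemmas~\ref{lem:P} and~\ref{lem:Gamma}, $z_n$ is bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, and $\|u_n-z_n\|\le C\sqrt\delta$. Along a diagonal subsequence, $u_n$ and $z_n$ converge to some $m$ in $C([0,T];L^2)$ for every $T$. In $L^2(\Om_T)$, we have $\sqrt{\alpha_n}\,v_n\rightharpoonup\sqrt\alpha\,\dot m$ weakly, while $\sqrt{\alpha_n}\,u_n\to\sqrt\alpha\,m$ and $p_n-e_n\to\pi[m]$ strongly. Hence \eqref{eq:dweak} passes to the limit, and lower semicontinuity gives \eqref{eq:energy}.
\end{proof}

\section{Construction of the damping profile}\label{sec:damping}

The following proposition is the main step. Note that $M$ does not depend on $n$.

\begin{proposition}\label{prop}
Let $f\in C^1(\RR;L^2)$, let $m^*$ be at rest, and let $\alpha_0\in\mathcal A$ and $T,\eta>0$. There are $M>0$, a comparison path $u$ with $u(0)=m^*$ and $|\dot u|\le M$, and a sequence $(\alpha_n,z_n,\lambda_n)$ with $\alpha_n\in\mathcal A$, such that
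\[
\|\alpha_n-\alpha_0\|_{L^1}\le\eta,\qquad\Theta_M(\alpha_n;u,z_n,\lambda_n)\to0 .
\]
\end{proposition}

Let $L\ge1$ be a parameter, to be fixed in Step~2. Put
\[
\Lambda:=37L^2,\qquad\zeta(t):=1+T-t,\qquad h(t):=L^{-1}e^{-\Lambda t}.
\]
Let $H$ be the space $H^1(0,T)$, of vector or matrix valued functions, with the product
\[
(g,k)_H:=\int_0^T\big(\zeta\,g\cdot k+h^2\,\dot g\cdot\dot k\big)\,dt .
\]
For functions on $\Om_T$, this product is a function of $x$. So is
\[
N(g):=\int_0^T\big(\Gamma(g)+h^2\Gamma(\dot g)\big)\,dt .
\]
The proof has six steps.

\medskip\noindent\textbf{Step 1 (The fixed point).}
In \eqref{eq:ODE}, take for $r=r_n$ the part of $\Pi(\Delta_\delta m_n^*+\pi[Rm_n^*]|_{t=0})$ orthogonal to $m_n^*$. Then $v(0)=0$, whatever $\alpha$ is. We claim that
\begin{equation}\label{eq:rn}
r_n\to0\quad\text{in }L^1(\Om).
\end{equation}
Let $g:=\pi[m^*]|_{t=0}$ and $\lambda^*:=|\nabla m^*|^2-m^*\cdot g$. By \eqref{eq:rest}, $\langle\nabla m^*,\nabla\psi\rangle=\int_\Om(g+\lambda^*m^*)\cdot\psi$ for $\psi\in H^1\cap L^\infty$. Taking $\psi$ in $R(L^\infty)$ gives $\Delta_\delta m^*=-R(g+\lambda^*m^*)$. By \eqref{eq:cells} and \eqref{eq:Plip}, the vector field that defines $r_n$ therefore tends to $-\lambda^*m^*$ in $L^1$. This proves \eqref{eq:rn}.

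Fix $n$. For cellwise constant $\kappa\in[0,K]$ and $\nu\in[\amin,K]$, solve \eqref{eq:ODE} with $\alpha=\kappa+\nu$, and define
\begin{align*}
\kappa'&:=\min\{K,(\kappa+\|\omega\|_H^2-L)_+\},\\
\nu'&:=\Pi\alpha_0+|r_n|+\frac1{64L}\Pi\big(N(u)+\|P[z]\|_H^2\big).
\end{align*}
The right-hand side of \eqref{eq:ODE} is a $C^1$ function of $(t,u)$. Hence $u\in C^2$ depends continuously on $\alpha$, and $|\dot u|+|\ddot u|\le C_n/\alpha$ on each cell, with $C_n$ independent of $K$. For large $K$, it follows that $\amin\le\nu'\le K$, and that $\|\omega\|_H^2<L$ on every cell where $\kappa=K$.

By Brouwer's theorem, $(\kappa,\nu)\mapsto(\kappa',\nu')$ has a fixed point $(\kappa_n,\nu_n)$. Set $\alpha_n:=\kappa_n+\nu_n$, and attach the index $n$ to the corresponding solution. Then
\begin{gather}
\|\omega_n\|_H^2\le L\ \text{ in }\Om,\qquad\|\omega_n\|_H^2=L\ \text{ where }\kappa_n>0,\label{eq:compl}\\
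\nu_n=\Pi\alpha_0+|r_n|+\frac1{64L}\Pi\big(N(u_n)+\|P[z_n]\|_H^2\big).\label{eq:nu}
\end{gather}
We have $|v_n|=|\omega_n|$ and $\omega_n(0)=0$. Since $h$ decreases and $\zeta\ge1$, \eqref{eq:compl} gives, at a.e.\ point of $\Om$,
\begin{equation}\label{eq:speed}
\sup_th|v_n|^2\le2\int_0^Th\,|v_n\cdot\dot v_n|\,dt\le L .
\end{equation}
In particular, $h|v_n|\le1$.

\medskip\noindent\textbf{Step 2 (Uniform estimates).}
In this step, constants are independent of $n$ and $L$. We take the $H$-product of \eqref{eq:angular} with $\omega_n$ and integrate over $\Om$. The projection $\Pi$ can be dropped, because the other factors are cellwise constant.

Omit the index $n$ for a moment, and set $y:=|v|^2v$. Since $\dot\omega=u\times\dot v$, we have $(v,\omega)_H=0$. Next, $u\cdot\dot v=-|v|^2$, and differentiating \eqref{eq:Gamma} gives $u\cdot\Delta_\delta v=-2\Gamma(u,v)-v\cdot\Delta_\delta u$. It follows that
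\begin{align*}
(u\times\Delta_\delta u)\cdot\omega&=\Delta_\delta u\cdot v,\\
\partial_t(u\times\Delta_\delta u)\cdot\dot\omega&=\Delta_\delta v\cdot\dot v-2|v|^2\Gamma(u,v)-y\cdot\Delta_\delta u+\Gamma(u)\,v\cdot\dot v .
\end{align*}
Integrating by parts in time and using $v_n(0)=0$, we obtain
\begin{equation}\label{eq:identity}
\int_\Om\alpha_n\|\omega_n\|_H^2+Q_n(u_n,y_n)=\frac{1+T}2\E(m_n^*)+\int_\Om(u_n\times p_n,\omega_n)_H ,
\end{equation}
where $Q_n$ is the quadratic form
\begin{multline}\label{eq:Q}
Q_n(g,y):=\frac12\E(g(T))+\frac{h(T)^2}2\E(\dot g(T))+\int_0^T\Big(\frac12\E(g)+\Lambda h^2\E(\dot g)\Big)dt\\
+\int_{\Om_T}h^2\big(2|v_n|^2\Gamma(g,\dot g)-\Gamma(g,y)-\Gamma(g)\,v_n\cdot\dot v_n\big).
\end{multline}

We bound $Q_n$ from below for general $(g,y)$. Set
\[
X:=\int_0^T\E(g),\qquad Y:=\int_0^Th^2\E(\dot g),\qquad Z:=\int_0^Th^4\E(y).
\]
Since $h$ decreases,
\[
\int_\Om\sup_th\Gamma(g)\le L^{-1}\E(g(0))+2\sqrt{XY}.
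\]
By \eqref{eq:speed}, the three terms in the second line of \eqref{eq:Q} are therefore bounded in absolute value by
\[
2L\sqrt{XY},\qquad\sqrt{XZ},\qquad\tfrac12\E(g(0))+L\sqrt{XY},
\]
respectively. Since $6L\sqrt{XY}\le X/4+36L^2Y$ and $\Lambda=37L^2$, we conclude that
\begin{equation}\label{eq:coercive}
Q_n(g,y)\ge\frac14\int_\Om N(g)+\frac{h(T)^2}2\E(\dot g(T))-\frac12\E(g(0))-\sqrt X\big(\sqrt Z-3L\sqrt Y\big)_+ .
\end{equation}
The map $a\mapsto|a|^2a$ has Lipschitz constant $3L/h$ on the ball $\{|a|^2\le L/h\}$. So the last term vanishes for $(g,y)=(u_n,y_n)$.

As $h\le1$ and $h|\dot z_n|\le1$, Lemma~\ref{lem:P} gives $\int_\Om\|P[z_n]\|_H^2\le C$. With $h|v_n|\le1$ and \eqref{eq:rn}, this yields $\int_\Om\|u_n\times p_n\|_H\le C$. Combining \eqref{eq:compl}, \eqref{eq:identity}, and \eqref{eq:coercive}, we find
\begin{equation}\label{eq:apriori}
L\int_\Om\kappa_n+\int_\Om N(u_n)+h(T)^2\E(v_n(T))\le C\sqrt L .
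\end{equation}
By \eqref{eq:nu}, it follows that $\limsup_n\|\alpha_n-\alpha_0\|_{L^1}\le C/\sqrt L$. We fix $L$ with $C/\sqrt L<\eta$ and discard finitely many $n$. From now on, constants may depend on $L$.

\medskip\noindent\textbf{Step 3 (The limit and its energy defect).}
By \eqref{eq:compl} and \eqref{eq:speed}, $v_n=\omega_n\times u_n$ is bounded in $L^\infty(\Om;H)$. By \eqref{eq:apriori} and Lemma~\ref{lem:Gamma}, $z_n$ and $\dot z_n$ are bounded in $H^1(\Om_T)$, and $u_n-z_n$ and $v_n-\dot z_n$ tend to zero in $L^2(\Om_T)$. Along a subsequence,
\[
u_n\to u,\quad v_n\to v=\dot u\quad\text{in }C([0,T];L^2),\qquad\omega_n\overset*\rightharpoonup\omega=u\times v\quad\text{in }L^\infty(\Om;H).
\]
The limit $u$ is a comparison path, with
\[
u(0)=m^*,\qquad v(0)=0,\qquad v(T)\in H^1,\qquad v\in L^\infty(\Om;H),\qquad\|\omega\|_H^2\le L\ \text{ a.e.}
\]
Moreover, $\sup_t|\nabla u|\in L^2(\Om)$, because $\nabla u\in H^1(0,T;L^2)$. By Lemma~\ref{lem:P} and \eqref{eq:cells},
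\begin{equation}\label{eq:lower}
P[z_n]\to P[u],\qquad e_n\to0,\qquad z_n\times\nabla z_n\rightharpoonup J:=u\times\nabla u\qquad\text{in }L^2(\Om;H).
\end{equation}

Put $y:=|v|^2v$, $\tilde u_n:=u_n-u$, $\tilde v_n:=v_n-v$, and $\tilde y_n:=y_n-y$. The bounded sequence
\[
D_n:=\int_\Om N(\tilde u_n)
\]
measures the failure of strong convergence. Let $Q_\infty$ be the expression \eqref{eq:Q} at $(u,y)$, with $v$ in place of $v_n$, with $\nabla g:\nabla k$ in place of $\Gamma(g,k)$, and with $\|\nabla g\|^2$ in place of $\E(g)$. We claim that
\begin{equation}\label{eq:split}
Q_n(u_n,y_n)=Q_\infty+Q_n(\tilde u_n,\tilde y_n)+o(1)\ge Q_\infty+\tfrac14D_n+o(1).
\end{equation}

For the equality, expand the quadratic form. Each term of $Q_n(u_n,y_n)-Q_n(\tilde u_n,\tilde y_n)$ has one of $u$, $v$, $y$ as an argument of $\Gamma$. Lemma~\ref{lem:Gamma} applies directly to all of these terms except
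\[
-\frac12\int_{\Om_T}h^2\,\Gamma(2u_n-u,u)\,\partial_t|v_n|^2 .
\]
Here we first integrate by parts in time. Lemma~\ref{lem:Gamma} then applies, also to the boundary term at $t=T$, and we undo the integration by parts in the limit.

For the inequality, write $dk:=k(x')-k(x)$. The integral form of the mean value theorem gives
\[
|d\tilde y_n|\le\frac{3L}h|d\tilde v_n|+C\big(|\tilde v_n(x)|+|\tilde v_n(x')|\big)|dv| .
\]
By the symmetry of the kernel, the pair $(\tilde u_n,\tilde y_n)$ therefore satisfies
\[
\big(\sqrt Z-3L\sqrt Y\big)_+^2\le C\int_{\Om_T}|\tilde v_n|^2\,\Gamma(v)\to0 .
\]
Since $\E(\tilde u_n(0))\to0$, the inequality follows from \eqref{eq:coercive}.

\medskip\noindent\textbf{Step 4 (A test function).}
We would like to test the equation for $u_n$ with $\omega$, but $\nabla\dot\omega$ is not controlled. For $0<\sigma<1/(2\Lambda)$, let $\psi$ solve
\[
\psi-\sigma\dot\psi=v,\qquad\psi(T)=v(T),
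\]
and set $\varphi_\sigma:=u\times\psi$. Explicitly,
\begin{align*}
\psi(t)&=e^{(t-T)/\sigma}v(T)+\frac1\sigma\int_t^Te^{(t-t')/\sigma}v(t')\,dt',\\
\dot\psi(t)&=\frac1\sigma\int_t^Te^{(t-t')/\sigma}\dot v(t')\,dt' .
\end{align*}
Both $\varphi_\sigma$ and $\dot\varphi_\sigma$ belong to $L^2(0,T;H^1)\cap L^\infty(\Om_T)$. As $\sigma\to0$, $\psi\to v$ boundedly and in $L^2(0,T;H^1)$. For a.e.\ $x$, we also have $\dot\psi\to\dot v$ in $L^2(0,T)$, with norms bounded uniformly in $x$ and $\sigma$. We claim that, uniformly in $x$,
\begin{equation}\label{eq:phi}
\|\varphi_\sigma-\omega\|_{L^2(0,T)}\le C\sigma,\qquad\|\varphi_\sigma\|_H^2\le L+C\sigma,
\end{equation}
that $\varphi_\sigma\to\omega$ in $H$ for a.e.\ $x$, and that
\begin{equation}\label{eq:minty}
\limsup_{\sigma\to0}\int_\Om(J,\nabla\varphi_\sigma)_H\le Q_\infty-\frac{1+T}2\|\nabla m^*\|^2 .
\end{equation}

The first bound in \eqref{eq:phi} follows from $\psi-v=\sigma\dot\psi$. In $\dot\varphi_\sigma=v\times\psi+u\times\dot\psi$, the first term is $O(\sigma)$ in $L^2(0,T)$. Since $u$ is Lipschitz in time, the second equals $\sigma^{-1}\int_t^Te^{(t-t')/\sigma}\dot\omega(t')\,dt'$ up to an error $O(\sigma)$ in $L^2(0,T)$. As $h(t)=h(t')e^{\Lambda(t'-t)}$, Young's convolution inequality gives
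\[
\|h\dot\varphi_\sigma\|_{L^2(0,T)}\le(1-\sigma\Lambda)^{-1}\|h\dot\omega\|_{L^2(0,T)}+C\sigma .
\]
This proves \eqref{eq:phi}. The convergence in $H$ follows from that of $\dot\psi$.

We turn to \eqref{eq:minty}. Since $\varphi_\sigma\to\omega$ in $L^2(0,T;H^1)$ and $J:\nabla\omega=\nabla u:\nabla v$,
\begin{equation}\label{eq:level0}
\int_{\Om_T}\zeta J:\nabla\varphi_\sigma\to E(u(T))-(1+T)E(m^*)+\int_0^TE(u)\,dt .
\end{equation}
In $\int_{\Om_T}h^2\dot J:\nabla\dot\varphi_\sigma$, the contribution of $v\times\psi$ tends to zero, because $v\times\psi\to0$ in $L^2(0,T;H^1)$. For the rest, the relations $u\cdot\partial_iu=u\cdot v=0$ and $u\cdot\partial_iv=-v\cdot\partial_iu$ give
\begin{equation}\label{eq:four}
\dot J:\nabla(u\times\dot\psi)=\nabla v:\nabla\dot\psi-|\nabla u|^2v\cdot\dot\psi-(u\cdot\dot\psi)\nabla u:\nabla v+(v\cdot\partial_iu)\,\partial_i(u\cdot\dot\psi).
\end{equation}
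We integrate the four terms against $h^2$. For the first, $\nabla v:\nabla\dot\psi=\frac12\partial_t|\nabla\psi|^2-\sigma|\nabla\dot\psi|^2$. Its upper limit is therefore at most
\[
\frac{h(T)^2}2\|\nabla v(T)\|^2+\Lambda\int_0^Th^2\|\nabla v\|^2dt .
\]
The second and third converge in $L^1(\Om_T)$ to $-|\nabla u|^2v\cdot\dot v$ and $|v|^2\nabla u:\nabla v$. This follows by dominated convergence in $x$, since $\sup_t|\nabla u|\in L^2(\Om)$.

In the fourth, write $u\cdot\dot\psi=\partial_t(u\cdot\psi)-v\cdot\psi$. The function $h^2v\cdot\partial_iu$ belongs to $H^1(0,T;L^2)$ and vanishes at $t=0$. The function $u\cdot\psi$ vanishes at $t=T$ and tends to zero in $L^2(0,T;H^1)$. After an integration by parts in time, the contribution of $\partial_t(u\cdot\psi)$ thus tends to zero. What remains converges to $-\int_{\Om_T}h^2(v\cdot\partial_iu)\,\partial_i|v|^2$. Finally,
\[
|v|^2\nabla u:\nabla v-(v\cdot\partial_iu)\,\partial_i|v|^2=2|v|^2\nabla u:\nabla v-\nabla u:\nabla y .
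\]
Adding these limits to \eqref{eq:level0} proves \eqref{eq:minty}.

\medskip\noindent\textbf{Step 5 (Absence of concentration).}
We test \eqref{eq:dweak} with $\zeta\varphi_\sigma$, test its time derivative with $h^2\dot\varphi_\sigma$, integrate in time, and subtract the sum from \eqref{eq:identity}. Since $e_n$ has mean zero on each cell, the result is
\begin{multline*}
\int_\Om\alpha_n(\omega_n,\omega_n-\varphi_\sigma)_H+Q_n(u_n,y_n)-\frac{1+T}2\E(m_n^*)\\
=\int_\Om(z_n\times\nabla z_n,\nabla\varphi_\sigma)_H-(v_n,\varphi_\sigma)_H+\big(u_n\times(p_n-e_n),\omega_n-\varphi_\sigma\big)_H .
\end{multline*}
By \eqref{eq:rn} and \eqref{eq:lower}, $u_n\times(p_n-e_n)\to u\times\pi[u]$ in $L^1(\Om;H)$. Also, $(v,\omega)_H=0$. So the last two terms vanish when we let first $n\to\infty$ and then $\sigma\to0$. From \eqref{eq:split} and \eqref{eq:minty}, we obtain
\begin{equation}\label{eq:key}
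\limsup_{\sigma\to0}\limsup_{n\to\infty}\Big(\frac14D_n+\int_\Om(\kappa_n+\nu_n)(\omega_n,\omega_n-\varphi_\sigma)_H\Big)\le0 .
\end{equation}

Write $\xi_n:=\omega_n-\varphi_\sigma$. Then $2(\omega_n,\xi_n)_H=\|\xi_n\|_H^2+\|\omega_n\|_H^2-\|\varphi_\sigma\|_H^2$. The multiplier $\kappa_n$ is supported where $\|\omega_n\|_H^2=L$. So \eqref{eq:phi} and \eqref{eq:apriori} give
\begin{equation}\label{eq:kappa}
\int_\Om\kappa_n(\omega_n,\xi_n)_H\ge\frac12\int_\Om\kappa_n\|\xi_n\|_H^2-C\sigma .
\end{equation}
No compactness of $\kappa_n$ is needed here.

To treat $\nu_n$, let $\hat\nu_n$ be the right-hand side of \eqref{eq:nu} with $N(u)$ in place of $N(u_n)$. By Lemma~\ref{lem:Gamma}, \eqref{eq:rn}, and \eqref{eq:lower}, $\hat\nu_n$ converges in $L^1$ to some $\nu$. Since $\sqrt{\Pi N}$ is a seminorm at each point, $|\sqrt{\nu_n}-\sqrt{\hat\nu_n}|^2\le\Pi N(\tilde u_n)/(64L)$. Hence $b_n:=\sqrt{\nu_n}-\sqrt\nu$ satisfies
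\[
\|b_n\|^2\le\frac{D_n}{64L}+o(1).
\]
Take $\sigma$ so small that $\|\varphi_\sigma\|_H^2\le2L$. From $\nu_n-\nu=2b_n\sqrt{\nu_n}-b_n^2$ and Young's inequality,
\[
|(\nu_n-\nu)(\varphi_\sigma,\xi_n)_H|\le\tfrac12\nu_n\|\xi_n\|_H^2+8Lb_n^2 .
\]
Therefore
\begin{equation}\label{eq:nuterm}
\int_\Om\nu_n(\omega_n,\xi_n)_H\ge\frac12\int_\Om\nu_n\|\xi_n\|_H^2-\frac18D_n+\int_\Om\nu\,(\varphi_\sigma,\xi_n)_H+o(1).
\end{equation}
The last integral vanishes when $n\to\infty$ and then $\sigma\to0$. Inserting \eqref{eq:kappa} and \eqref{eq:nuterm} in \eqref{eq:key}, we find
\[
\limsup_{\sigma\to0}\limsup_{n\to\infty}\Big(\frac18D_n+\frac12\int_\Om\alpha_n\|\omega_n-\varphi_\sigma\|_H^2\Big)\le0 .
\]
The first bound in \eqref{eq:phi} is uniform in $x$, and $\alpha_n$ is bounded in $L^1$. We conclude that
\begin{equation}\label{eq:strong}
D_n\to0,\qquad\int_{\Om_T}\alpha_n|\omega_n-\omega|^2\to0 .
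\end{equation}

\medskip\noindent\textbf{Step 6 (Conclusion).}
We check the four terms of \eqref{eq:Theta}, with $z_n$ and $\lambda_n$ taken from \eqref{eq:ODE}. By $D_n\to0$ and Lemma~\ref{lem:Gamma}, $z_n\to u$ in $H^1(0,T;H^1)$ and $\Pi\Gamma(u_n)\to|\nabla u|^2$ in $L^1(\Om_T)$. Hence $\lambda_n\to\lambda_u$ in $L^1(\Om_T)$.

The embedding $H^1(0,T)\subset C([0,T])$ and \eqref{eq:nu} show that, on $\Om_T$,
\[
1+\Pi\Gamma(u_n)+\Pi|P[z_n]|^2+|r_n|\le C\alpha_n .
\]
In particular, $|\lambda_n|\le C\alpha_n$. So there is $M\ge\|v\|_{L^\infty}$, independent of $n$, such that
\[
1+\Pi\Gamma(u_n)+\Pi|P[z_n]|^2+\lambda_n^2/\alpha_n\le M\alpha_n .
\]
The left-hand side differs from $W_n$ by $o(1)$ in $L^1(\Om_T)$. Thus $(W_n-M\alpha_n)_+\to0$ in $L^1(\Om_T)$.

It remains to estimate the residual. By \eqref{eq:ODE},
\[
\varrho_n=-\alpha_n\tilde v_n+\lambda_n\tilde u_n-r_n+(\omega-\omega_n)+(\Pi\pi[z_n]-\pi[u]-e_n).
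\]
The last two terms tend to zero in $L^2(\Om_T)$. Next, $|r_n|^2/\alpha_n\le|r_n|$ and $|\lambda_n\tilde u_n|^2/\alpha_n\le C|\lambda_n||\tilde u_n|^2$, and both bounds tend to zero in $L^1(\Om_T)$. Finally, $\tilde v_n=(\omega_n-\omega)\times u_n+\omega\times\tilde u_n$. This gives
\[
|\tilde u_n|\le\delta^2+\int_0^T|\omega_n-\omega|\,dt,\qquad|\tilde v_n|\le|\omega_n-\omega|+M|\tilde u_n| .
\]
By \eqref{eq:strong}, $\int_{\Om_T}\alpha_n|\tilde v_n|^2\to0$. Hence $\int_{\Om_T}|\varrho_n|^2/\alpha_n\to0$, and Proposition~\ref{prop} is proved.\qed

\section{Generic well-posedness: proof of Theorem~\ref{thm:1}}\label{sec:proof1}

\noindent\textbf{Step 1 (The open sets).}
For $k\in\mathbb N$, let $\mathcal U_k$ be the set of points of $\mathcal X$ with the following property. There are a neighborhood of the point and a comparison path $u$ on $[0,k]$ such that every weak solution $m$ with data in the neighborhood satisfies
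\[
\|m-u\|_k\le\frac1k,\qquad\sup_{t\le k}\mathcal D[m](t)\le\frac1k .
\]
By definition, $\mathcal U_k$ is open. Comparison paths are continuous in $H^1$, and weak solutions exist by Lemma~\ref{lem:exist}. Hence SLLG is well posed at every point of $\mathcal G:=\bigcap_k\mathcal U_k$. It remains to show that $\mathcal U_k$ is dense in each of the three slices of $\mathcal X$ that occur in the theorem. We fix $T=k$.

\medskip\noindent\textbf{Step 2 (A criterion).}
Let $u$ be a comparison path with $|\dot u|\le M$. Suppose that $\alpha_n$ is bounded in $L^1$ and that $\Theta_M(\alpha_n;u,z_n,\lambda_n)\to0$. We claim that
\begin{equation}\label{eq:crit}
(\alpha_n,u(0),f)\in\mathcal U_k\qquad\text{for all large }n.
\end{equation}
Multiplying $\varrho_n$ by $\dot u$ shows that the energy defect of $u$, computed with $\alpha_n$, is
\begin{equation}\label{eq:defu}
\mathcal D_n[u](t)=\int_{\Om_t}\nabla(z_n-u):\nabla\dot u-\varrho_n\cdot\dot u .
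\end{equation}
It tends to zero uniformly in $t$.

Now fix $n$, and let the data of a weak solution $m$ tend to $(\alpha_n,u(0),f)$ in $\mathcal X$. Since $\Theta_M$ is continuous in $\alpha$ and $|w(0)|\le2$, the bound in Lemma~\ref{lem:stab} tends to $C\Theta_M(\alpha_n;u,z_n,\lambda_n)$. The constant $C$ does not depend on $n$. Thus $\|m-u\|_T$ and $\int_{\Om_T}\alpha|\dot m-\dot u|^2$ are as small as we wish, if we take first $n$ large and then a small neighborhood. By \eqref{eq:Plip} and $\int_{\Om_T}\alpha|\dot u|^2\le M^2T\|\alpha\|_{L^1}$, the same is true of $\sup_t|\mathcal D[m]-\mathcal D_n[u]|$. This proves \eqref{eq:crit}.

\medskip\noindent\textbf{Step 3 (Proof of (b) and (c)).}
Density in case (b) follows from Proposition~\ref{prop} and \eqref{eq:crit}. In case (c), let $g$ be as in \eqref{eq:rest}. The condition $\pi[m^*]|_{t=0}=g$ prescribes only $f(0)$. The fields in $C^1(\RR;L^2)$ with this initial value are dense in $\mathcal F$, and for each of them $m^*$ is at rest. So density follows from case (b).

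\medskip\noindent\textbf{Step 4 (Proof of (a)).}
States of finite torque are dense in $H^1(\Om,\Stwo)$. Indeed, given $\bar m$, let $m_j$ minimize $E(m)+j\|m-\bar m\|^2$ over $H^1(\Om,\Stwo)$. Then $m_j$ satisfies \eqref{eq:rest} with $g=2j\bar m$. Moreover, $m_j\to\bar m$ in $L^2$ and $E(m_j)\le E(\bar m)$, so $m_j\to\bar m$ in $H^1$.

It therefore suffices to approximate a pair $(\alpha_0,m^*)$ for which \eqref{eq:rest} holds with some $g$. Let $0<\tau<1$. Using a cutoff in time, modify $f$ for $t<0$ so that $\pi[m^*]|_{t=-\tau}=g$. The new field is $C^1$ in time, and $\|f(t)\|$ is bounded on $[-\tau,0]$ uniformly in $\tau$. Apply Proposition~\ref{prop} on $[-\tau,T]$, with $\eta=\tau$. This gives a path $u^\tau$ with $u^\tau(-\tau)=m^*$, and profiles $\alpha_n$ with $\|\alpha_n-\alpha_0\|_{L^1}\le\tau$.

Restricting to $[0,T]$ can only decrease $\Theta_M$. By \eqref{eq:crit}, $(\alpha_n,u^\tau(0),f)\in\mathcal U_k$ for large $n$. On $[-\tau,0]$, we let $n\to\infty$ in \eqref{eq:defu} and use $\alpha_n\ge\amin$ and Young's inequality. This gives
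\[
E(u^\tau(0))+\frac{\amin}2\int_{-\tau}^0\|\dot u^\tau\|^2dt\le E(m^*)+C\tau ,
\]
with $C$ independent of $\tau$. As $\tau\to0$, it follows that $u^\tau(0)\to m^*$ in $L^2$ and $\limsup E(u^\tau(0))\le E(m^*)$. Hence $u^\tau(0)\to m^*$ in $H^1$. This proves density in case (a).\qed

\begin{remark}\label{rem:charge}
Let $B(m)$ be the vector field with components $m\cdot(\partial_jm\times\partial_lm)$, for $(j,l)=(2,3),(3,1),(1,2)$. The distribution $\frac1{4\pi}\operatorname{div}B(m)$ records the positions and degrees of the Bloch points. The triple product of three tangent vectors vanishes, so a comparison path satisfies
\[
\partial_t\big(u\cdot(\partial_ju\times\partial_lu)\big)=\partial_j\omega\cdot\partial_lu-\partial_l\omega\cdot\partial_ju=\partial_j(\omega\cdot\partial_lu)-\partial_l(\omega\cdot\partial_ju).
\]
Thus $\partial_tB(u)$ is a curl. For data in $\mathcal G$, the solution is a limit of comparison paths in $C([0,T];H^1)$. Hence $\operatorname{div}B(m(t))=\operatorname{div}B(m^*)$ for all $t$.
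\end{remark}

\section{From SDLLG to SLLG: proof of Theorem~\ref{thm:2}}\label{sec:proof2}

We first show that
\begin{equation}\label{eq:slaved}
s_\eps-\Hs[m_\eps]\to0\quad\text{in }L^2(0,T;H^1(\Om'))\qquad\text{for every }T>0 .
\end{equation}
Testing \eqref{eq:SD} with $s_\eps$ gives
\begin{equation}\label{eq:senergy}
\int_0^Ta_{m_\eps}(s_\eps,s_\eps)\,dt\le\int_0^T\ell_{m_\eps}(s_\eps)\,dt+\frac\eps2\|s^*\|_{L^2(\Om')}^2 .
\end{equation}
So $s_\eps$ is bounded in $L^2(0,T;H^1(\Om'))$. By the energy inequality, $\|m_\eps\|_T$ is bounded. Every sequence $\eps\to0$ therefore has a subsequence along which $s_\eps\rightharpoonup\bar s$, and $m_\eps\to\bar m$ boundedly on $\Om_T$ and on $\partial\Om\times(0,T)$. Passing to the limit in \eqref{eq:SD}, with test functions of compact support in time, gives $\bar s=\Hs[\bar m]$.

The right-hand side of \eqref{eq:senergy} tends to $\int_0^T\ell_{\bar m}(\bar s)\,dt=\int_0^Ta_{\bar m}(\bar s,\bar s)\,dt$. Expanding the form, we obtain
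\[
\limsup_{\eps\to0}\int_0^Ta_{m_\eps}(s_\eps-\bar s,s_\eps-\bar s)\,dt\le0 .
\]
By coercivity, $s_\eps\to\bar s$ strongly. By \eqref{eq:sdiff}, also $\Hs[m_\eps]\to\bar s$ strongly. Since the sequence was arbitrary, \eqref{eq:slaved} follows.

Now $m_\eps$ is a weak solution of SLLG with the applied field $f+j_0(s_\eps-\Hs[m_\eps])$. By \eqref{eq:slaved}, this field tends to $f$ in $\mathcal F$. Property (iii) of Definition~\ref{def:wp} gives $\|m_\eps-m\|_T\to0$. Then $s_\eps\to\Hs[m]$ by \eqref{eq:sdiff} and \eqref{eq:slaved}.\qed

\end{document}
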